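\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfC}{\mathsf C}\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\mathrm i}
\newcommand{\tip}{\operatorname{tip}}\newcommand{\dCN}{d_{\rm CN}}

\title{Universality For Critical Random-Cluster Models,\\ One Puncture at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hansen and Manolescu proved that, for $q\in[1,4]$, the loops of the critical
random-cluster model on any bi-periodic isoradial graph are polynomially close
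to those on the square lattice. We give a simpler proof. The law of the homotopy
classes of the loops around a set of punctures depends only on the lifts of the
punctures to $\bbZ^d$. We show that it hardly changes when one lift slides along
a fibre of the projection to the plane, and the theorem follows by linear
interpolation. Rotational invariance and universality among rectangular lattices
are not assumed; they are obtained as special cases.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A critical planar model is expected to forget its lattice at large scales.
Isoradial graphs are a natural place to test this prediction. As Baxter observed
\cite{Bax}, the star-triangle relation makes correlations between given points
of such a graph insensitive to rearrangements of the rest of it.

Grimmett and Manolescu \cite{GM} used these rearrangements to transport crossing
estimates for percolation, and Duminil-Copin, Li and Manolescu \cite{DLM} did so
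for the random-cluster model. The macroscopic loops themselves were compared by
Duminil-Copin, Kozlowski, Krachun, Manolescu and Oulamara \cite{Rot}, who proved
rotational invariance and universality among rectangular lattices. Hansen and
Manolescu \cite{HM} then reached all bi-periodic isoradial graphs. We know of no
other proof of their theorem.

That proof gathers the tracks of the graph into batches and flips the resulting
large hexagons. To control one such flip, it adapts the main construction of
\cite{Rot}, a Markov chain with resampling steps that follows a whole lattice of
mesoscopic clusters. It also imports the vanishing of their drift, which is
deduced in \cite{Rot} from the same construction by way of rotational
invariance. We return instead to Baxter's point of view and compare laws, moving
a single marked point at a time.

\subsection{Main Result}

Let $\phi_{\delta\bbG}$ be the critical random-cluster measure on an isoradial
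graph $\bbG$ rescaled by $\delta$, viewed as a law on families of oriented loops
(see Section~\ref{sec:back}). The distance between two loops is the uniform
distance, minimised over orientation-preserving reparametrisations. Two families
are at \textbf{Camia--Newman distance} $\dCN\le\eps$ if each loop of either
family that lies in the ball $B(0,1/\eps)$ is within $\eps$ of a loop of the
other. For two laws, $\dCN$ is the infimum of the $\eps$ for which some coupling
satisfies $\mathbb P[\dCN>\eps]<\eps$.

\begin{thm}[{\cite[Thm.~1.1]{HM}}]\label{thm:main}
Let $q\in[1,4]$ and let $\bbG$ be an isoradial graph invariant under two
linearly independent translations. There is $c>0$ such that
\[
\dCN\big(\phi_{\delta\bbG},\phi_{\delta\sqrt2\bbZ^2}\big)\le\delta^c
\qquad\text{for all }0<\delta\le1 .
\]
\end{thm}

Applied to a graph and a rotated copy of it, the theorem gives asymptotic
rotational invariance.

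Our probabilistic inputs are the star-triangle relation, the crossing estimates
of \cite{DLM}, and two estimates on half-plane arms in one fixed lattice
(Proposition~\ref{prop:tip}), on which the earlier proof also rests. We use no
result of \cite{HM}. From \cite{Rot} we use neither the main theorems, nor the
stability of clusters, nor the value of the drift. No batching or resampling is
needed.

Several ideas do come from these papers. From \cite{Rot} we take the encoding of
loops by homotopy classes, the tracking of a cluster through its extreme points
during track exchanges, and the insight that symmetry should determine the
drift, although our argument for this is different. Working inside a large
hexagon is the idea of \cite{HM}.

\subsubsection*{Structure of the Paper}
Section~\ref{sec:back} lists the inputs and shows that the law of the homotopy
classes depends only on the lifts of the punctures. Section~\ref{sec:slide}
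slides one puncture. Section~\ref{sec:univ} uses this to remove the edge
directions of $\bbG$ until two remain.

\section{Background}\label{sec:back}

Fix $q\in[1,4]$. Set $\La_r(z)=z+[-r,r]^2$ and $\La_r=\La_r(0)$. The constants
$c,C>0$ may change from line to line, and depend only on $q$ and on the
directions and periodic graphs under discussion.

\subsection{Isoradial Graphs and Their Lifts}

The vertices of a tiling by rhombi of unit side fall into two classes, primal
and dual. The diagonals joining primal vertices form an \textbf{isoradial
graph}, which we identify with the tiling.

Suppose that the sides are among $\pm u_1,\dots,\pm u_d$, where the unit vectors
$u_j\in\bbC$ lie in an open half-plane, in counterclockwise order. Define
$P:\bbR^d\to\bbC$ by $Px=\sum_j x_ju_j$. Counting signed steps from a base
vertex lifts the vertices to $\bbZ^d$. We identify vertices with their lifts,
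and take the primal ones to have even coordinate sum.

Call a vector \textbf{flat} if its non-zero coordinates change sign at most
once, and two points \textbf{compatible} if their difference is flat. These
notions survive the \textbf{relabelling} of $(u_1,\dots,u_d)$ as
$(u_2,\dots,u_d,-u_1)$. By repeated relabelling, any flat vector can be made
non-negative, and any one of three directions can be made the middle one.

In a tiling of the plane or of a convex polygon, any two vertices are joined by
a path whose steps lie in an open half-plane; see \cite{Ken,BMS} for this
classical fact. Hence any two vertices are compatible, and vertices of the form
$x$ and $x+e_j$ are adjacent.

A \textbf{slope} is a real-linear map $L=(L_1,\dots,L_d):\bbC\to\bbR^d$ with
flat values and $PL=\mathrm{id}$. For a bi-periodic tiling, the lift of the
periods extends linearly to a slope, because flat vectors form a closed cone.
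The vertex at position $z$ then has lift $Lz+O(1)$.

\subsection{The Random-Cluster Model and the Star-Triangle Transform}

On a finite tiling $T$, the measure $\phi_T$ gives a set $\omega$ of open edges
a probability proportional to
\[
q^{\#\{\text{clusters of }\omega\}}\prod_{e\in\omega}
\sqrt q\,\frac{\sin(\rho(\pi-\theta_e))}{\sin(\rho\theta_e)},
\qquad \rho=\tfrac1\pi\arccos\tfrac{\sqrt q}2 .
\]
Here $\theta_e$ is the angle of the rhombus of $e$ at its dual vertices, and for
$q=4$ one takes the limit $\rho\to0$. A bi-periodic graph $\bbG$ has a unique
infinite-volume measure $\phi_\bbG$ \cite{DLM}. We use the Markov property,
finite energy and the usual monotonicity properties freely. The \textbf{loops}
are the disjoint simple curves separating primal from dual clusters, oriented
with the dual on their left. Together they cross each side of each rhombus
exactly once.

A \textbf{flip} exchanges the two tilings of a hexagon made of three rhombi. The
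star-triangle relation \cite[Sec.~2]{DLM} couples the measures before and after
a flip, so that the configurations agree outside the hexagon and create the same
connections between its boundary vertices. Given this information, the two
interiors are independent. In particular, the coupling is symmetric in time.

\subsection{Crossing Estimates}

Given three directions and a word in the letters $2,3$, stack rows of rhombi
along the word, a row of type $j$ having sides $u_1,u_j$. We call the result a
\textbf{row lattice}, and write $\bbL$ for the one given by the alternating
word.

Bi-periodic graphs and row lattices have the RSW property, uniformly in the word
(\cite{DLM}; see also \cite[Sec.~2.3]{MM}). That is, a rectangle of fixed shape
has a primal crossing, and likewise a dual one, with probability bounded below,
whatever the configuration at a distance comparable to its size. We use the
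following standard consequences, for $2r\le R$; see for instance \cite{DM}.
\begin{itemize}
\item \emph{Circuits.} With probability at least $1-C(r/R)^c$, the annulus
$\La_R\setminus\La_r$ contains a primal and a dual circuit surrounding $\La_r$.
\item \emph{Mixing.} If $A$ depends on $\La_r$ and $B$ on the complement of
$\La_R$, then $|\phi[A\cap B]-\phi[A]\phi[B]|\le C(r/R)^c\phi[A]\phi[B]$.
\item \emph{Few large clusters.} The number of clusters in $\La_{R}$ of diameter
at least $r$ has second moment bounded in terms of $R/r$.
\end{itemize}
Being uniform in boundary conditions, these hold in any tiling that agrees with
one of the above on $\La_{2R}$.

Let $n_1,n_2$ be unit normals to the rows and columns of $\bbL$, that is, to
$u_1$ and $u_2+u_3$. Put $n_3=-n_1$ and $n_4=-n_2$. For a finite set $\sfC$, let
\[
X_a(\sfC)=\max_{y\in\sfC}\langle y,n_a\rangle,\qquad X=(X_1,\dots,X_4).
\]
Fix $a$. As in \cite{Rot}, divide $\bbL$ periodically into bounded cells, and
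let $\tip(\sfC)$ be the base point of the extreme cell met by $\sfC$ in
direction $n_a$. All we use about this convention is that it commutes with the
periods, that the tip is within bounded distance of $\sfC$, and that
$\langle\tip(\sfC),n_a\rangle=X_a(\sfC)+O(1)$. Write $\sfC_y$ for the cluster of
$y$.

\begin{prop}[{\cite[Secs.~2 and~3]{Rot}}]\label{prop:tip}
The following hold on $\bbL$, for each $a$ and $1\le r\le R$.
\begin{enumerate}
\item[(i)] The probability that some cluster of the restriction of $\omega$ to
$\La_R\setminus\La_r$ crosses this annulus and lies in
$\{\langle\cdot,n_a\rangle\le r\}$ is at most $C(r/R)^2$.
\item[(ii)] There is a probability measure $\nu_a$, independent of $r$ and $R$,
such that
\[
\big|\phi_\bbL[A\mid\omega=\xi\text{ off }\La_R,\ \tip(\sfC_y)=0]-\nu_a[A]\big|
\le C(r/R)^c
\]
for every event $A$ depending on $\La_r$, every vertex $y\notin\La_R$ and every
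$\xi$ for which the conditioning is possible.
\end{enumerate}
\end{prop}

These are, in our notation, the half-plane three-arm bound and the mixing of the
corresponding incipient infinite cluster; see also \cite[Ch.~5]{Man}. Both
belong to RSW theory, in the tradition of \cite{Kes,GPS}. Neither compares two
lattices.

\subsection{Tilings With Marked Vertices}

We work with tilings of the convex polygon $Z=P([-M,M]^d)$, lifted to
$[-M,M]^d$. The integer $M$ is taken as large as needed, and no estimate depends
on it.

\begin{lemma}\label{lem:marked}
Any set of pairwise compatible lattice points of $[-M,M]^d$ is contained in a
tiling of $Z$. Any two such tilings are joined by flips that remove none of
these points.
\end{lemma}

The first assertion is due to Leclerc and Zelevinsky \cite{LZ}, who call
compatibility strong separation. For a single point, the second is due to
Henriques and Speyer \cite{HS}.

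\begin{proof}
View the increasing lattice paths from $(-M,\dots,-M)$ to $(M,\dots,M)$ as words
in $1,\dots,d$, numbering the occurrences of each letter in order. Write
$\sigma\le\tau$ if every occurrence that precedes an occurrence of a larger
letter in $\sigma$ also does so in $\tau$. This is an interval of the weak order
on permutations. Its covering relations replace a factor $ji$ by $ij$, where
$i<j$, and so push the projected path across a rhombus. The order is a lattice
\cite[Ch.~3]{BB}, and its maximal chains sweep out exactly the tilings of $Z$
\cite{Eln}. Saturated chains with the same ends differ by commutations and braid
moves \cite[Ch.~3]{BB}, and braid moves are flips. Thus
\begin{equation}\label{eq:chain}
\text{the tilings extending a given chain are joined by flips that preserve its paths.}
\end{equation}

The paths through a point $x$ form an interval $[x^-,x^+]$. Its ends are
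obtained by sorting the parts before and after $x$ decreasingly, respectively
increasingly. By the definition of the order, $x^-\le y^+$ if and only if no
negative coordinate of $y-x$ precedes a positive one. Call an enumeration
$x_1,\dots,x_n$ of our points \emph{admissible} if $x_a^-\le x_b^+$ for all
$a<b$. By compatibility, the lexicographic enumeration is admissible. For any
admissible enumeration, the paths
\[
\tau_b=x_1^-\vee\dots\vee x_b^-\in[x_b^-,x_b^+]
\]
form a chain visiting all the points. This proves existence.

A tiling containing the points extends a chain $\sigma_1\le\dots\le\sigma_n$
with $x_b\in\sigma_b$, for some enumeration. This enumeration is admissible, and
$\tau_b\le\sigma_b$. Replace $\sigma_1$ by $\tau_1$, then $\sigma_2$ by
$\tau_2$, and so on. Consecutive chains have a common extension, so
\eqref{eq:chain} joins our tiling to those extending $(\tau_b)$.

If the enumeration is not lexicographic, swap two consecutive points
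$x_b,x_{b+1}$ that are in the wrong order. The new enumeration is admissible,
and only $\tau_b$ changes. In particular $\tau_{b+1}$ visits both points, so the
two chains share a subchain visiting all the points. By \eqref{eq:chain} and
repeated swaps, we reach the tilings extending the lexicographic chain.
\end{proof}

Call the marked vertices \textbf{punctures}. Let $H$ be the set of free homotopy
classes, in the punctured plane, of the oriented loops that surround at least
two punctures. A flip that removes no puncture preserves $H$. By
Lemma~\ref{lem:marked}, \emph{the law $\mu$ of $H$ is defined for every
compatible family of punctures, and does not depend on the tiling.}

When a puncture moves in a convex set containing no other puncture, we identify
homotopy classes by dragging it. Laws can then be compared in total variation,
written $\|\cdot\|$.

\section{The Sliding Lemma}\label{sec:slide}

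Fix all punctures but one, and write $\mu_x$ for the law of $H$ when the last
one is at $x$. A \textbf{box} $B\subset[-M,M]^d$ is a product of integer
intervals in three coordinates, the other coordinates being fixed. Its convex
hull projects to a hexagon $Q$. We call $B$ \textbf{free} if its points are
compatible with the other punctures and $Q$ contains none of these. In that case
Lemma~\ref{lem:marked} gives a tiling containing the other punctures and the
boundary of $Q$, and we may tile $Q$ as we please.

A vector $w$ supported on three coordinates is \textbf{null} if there are
constants $K,C,c>0$, depending only on $q$, $w$ and the three directions, such
that the following holds. If $k$ is real with $|k|\ge1$ and the cube of radius
$K|k|$ about $x$ in these coordinates is free, then every point $x'$ of the cube
with $|x'-x-kw|_\infty\le1$ satisfies
\[
\|\mu_x-\mu_{x'}\|\le C|k|^{-c}.
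\]
This notion is invariant under scalar multiplication, relabelling, and rotations
and reflections of the plane.

\begin{thm}[Sliding]\label{thm:slide}
Every vector $w$ supported on three coordinates with $Pw=0$ is null.
\end{thm}

We first show that any three directions carry some non-zero null vector.
Symmetry will then force it into the kernel of $P$. Until
Section~\ref{sec:ident}, the three directions are called $u_1,u_2,u_3$, with
$u_1=1$.

\subsection{Short Moves}

A word in $2,3$ describing an increasing path between opposite corners of the
$(2,3)$-face of $B$ defines a tiling of $Q$. Stack rows of full length along the
word, and fill the two remaining pieces, on the left and on the right, with
rhombi of sides $u_2,u_3$.

\begin{lemma}\label{lem:short}
Suppose that a free box contains $x$ and $x'$, and extends at least $\ell$
beyond them on both sides in the coordinates $1$ and $3$. Then
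$\|\mu_x-\mu_{x'}\|\le C(|x-x'|/\ell)^c$.
\end{lemma}

\begin{proof}
We may assume that $|x-x'|\le c\ell$ and that $x,x'$ differ in one coordinate
only. Choose a word whose tiling contains both. This tiling is a row lattice up
to distance $c\ell$ from them. Except with probability $C(|x-x'|/\ell)^c$, an
open circuit in $Q$ surrounds the segment between them. The loops inside this
circuit surround no other puncture, so both positions give the same $H$.
\end{proof}

\subsection{The Drift of a Large Cluster}

Let $k$ and $K$ be integers, with $K$ a large constant, and suppose that the
cube of radius $Kk$ about $x$ is free. Take $x$ as the origin and tile $Q$ using
the word $(23)^{2Kk}$. In one \emph{round}, every factor $23$ is replaced by
$32$. Each replacement is a track exchange: a rhombus of sides $u_2,u_3$ is
pushed through the two rows from left to right, by one flip per column. A
\emph{step} consists of two rounds.

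After $t\le k$ steps the word is $3^{2t}(23)^{2Kk-2t}2^{2t}$. The tiling $T_t$
therefore agrees on $\La_{cKk}$ with the translate
\begin{equation}\label{eq:surface}
\{y:\ y_3-y_2\in\{2t-1,2t\}\}
\end{equation}
of $\bbL$. Everything below takes place well inside this region. The flips
couple configurations $\omega_t\sim\phi_{T_t}$, with two elementary properties.

\emph{Clusters persist.} In a round, every edge has an endpoint that is not
removed, and connections between such vertices are preserved. So a step matches
each cluster $\sfC$ of diameter above a constant with a cluster $\sfC'$ at
Hausdorff distance at most $4$, and conversely. Put
$\Delta_a(\sfC)=X_a(\sfC')-X_a(\sfC)$.

\emph{Steps are local.} The hexagon of a flip carries a primal or a dual
triangle. If the two edges of this triangle that lie in the rows are open, the
outcome does not depend on the state of the travelling rhombus. Call such a
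column a \emph{reset}. By finite energy, any $s$ consecutive columns contain a
reset except with probability $e^{-cs}$.

Fix a set $\mathcal A$ of values of $H$. Let $G(y)$ be the indicator that
$H\in\mathcal A$ when the moving puncture is put at the vertex $y$ of $Q$. Since
loops do not cross open edges, $G$ is constant on each cluster $\sfC\subset Q$.
Placing the puncture in each round at a vertex that is not removed, we see that
$G(\sfC')=G(\sfC)$.

Finally, fix a smooth symmetric function $\chi:\bbR^4\to[0,1]$, supported in
$[1,4]^4$ and equal to $1$ on $[2,3]^4$. Using RSW to build an open circuit
inside a dual one, we get, for large $r$,
\begin{equation}\label{eq:mass}
\bbE\sum_{\sfC}\chi\big(X(\sfC-p)/r\big)\ge c .
\end{equation}

\begin{lemma}\label{lem:drift}
There is $m\in\bbC$, depending only on $q$ and the three directions, with the
following property. Let $\psi$ be $\chi$ or one of its partial derivatives. For
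all $a$, $t<k$, $r\le k$ and $|p|\le Ck$,
\begin{equation}\label{eq:drift}
\Big|\bbE\sum_{\sfC\text{ cluster of }\omega_t}G(\sfC)\,
\psi\big(X(\sfC-p)/r\big)\big(\Delta_a(\sfC)-\langle m,n_a\rangle\big)\Big|
\le Cr^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
The increment $\Delta_a$ is decided near the tip and the weight $G\psi$ away
from it, so Proposition~\ref{prop:tip}(ii) will decouple them. Fix $a$, call
$\langle\cdot,n_a\rangle$ the height, and take any $s\in[r^{1/6},r^{1/5}]$. Call
a cluster \emph{large} if it lies in $\La_{Cr}(p)$ and has diameter at least
$r/2$. Only large clusters contribute, and their expected number is bounded.

\medskip\noindent\textbf{Step 1: discarding exceptional clusters.}
A large cluster $\sfC$ with tip $z$ is \emph{regular} if
\begin{enumerate}
\item[(a)] no other cluster crosses $\La_{s^2}(z)\setminus\La_{3s}(z)$ or
$\La_{s^4}(z)\setminus\La_{s^3}(z)$, and
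\item[(b)] all its vertices of height at least $X_a(\sfC)-8$ lie in $\La_s(z)$.
\end{enumerate}
Given that $\sfC$ is a cluster, the configuration off $\sfC$ is dominated by the
unconditioned one. So (a) fails with conditional probability at most $Cs^{-c}$.

Suppose that (b) fails at a vertex $z'$, at distance $D\ge s$ from $z$. The
event of Proposition~\ref{prop:tip}(i) then occurs around both $z$ and $z'$
between scales $C$ and $cD$. It also occurs around $z$ between scales $2D$ and
$cr$, if $2D<cr$. By mixing, this has probability at most $CD^{-4}(D/r)^2$.
There are $O(r^2)$ choices for $z$. For each of them and each value of
$\lfloor D\rfloor$ there are $O(1)$ choices for $z'$, since the two heights
differ by $O(1)$. The sum is $O(1/s)$. Hence the expected number of irregular
large clusters is at most $Cs^{-c}$.

\medskip\noindent\textbf{Step 2: the increment is decided near the tip.}
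Consider the maximal height of a vertex of $\La_{2s}(z)$ connected to
$\partial\La_{2s^2}(z)$. If $z$ is the tip of a regular cluster $\sfC$, this
height is $X_a(\sfC)$ before the step and $X_a(\sfC')$ after it. Except with
probability $Cr^2e^{-cs}$, in both rounds, resets occur every $s$ columns
throughout $\La_{Cr}(p)$. The change in this height is then determined by the
edges and the random choices in $\La_{3s^2}(z)$. Truncate it to $[-4,4]$, set it
to zero if the resets in this box are missing, and average over the random
choices. We obtain $F_s(\omega_t-z)$, where $F_s$ is a function of the edges of
$\bbL$ in $\La_{3s^2}$ that does not depend on $z$ or $t$. Replacing
$\Delta_a(\sfC)$ by $F_s(\omega_t-\tip\sfC)$ in \eqref{eq:drift} costs
$O(s^{-c})$.

\medskip\noindent\textbf{Step 3: the weight is decided away from the tip.}
For each possible tip $z$, let $U_z$ be the set of vertices connected to
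$\La_{s^3}(z)$. Let $y_z$ be its farthest point from $z$, with ties broken by a
fixed rule, and put
\[
g_z=G(z)\,\psi\big(X(U_z-p)/r\big).
\]
If the second factor is non-zero, all loops meeting $\La_{s^3}(z)$ stay in $Q$
and do not contribute to $H$. Hence $g_z$ and $y_z$ depend only on the edges
outside $\La_{s^3}(z)$.

If $z$ is the tip of a regular cluster $\sfC$, then
$\sfC\subset U_z\subset\sfC\cup\La_{s^4}(z)$. So $y_z\in\sfC$, and $g_z$ is
within $O(s^4/r)$ of the weight $G\psi$ of $\sfC$. Conversely, if $g_z\ne0$ and
$\sfC_{y_z}$ has tip $z$, then $\sfC_{y_z}$ is large. Set $m_a(s)=\nu_a[F_s]$.
With $m_a(s)$ in place of $\langle m,n_a\rangle$, the expectation in
\eqref{eq:drift} is therefore
\[
\bbE\sum_z g_z\,\mathbf 1\{\tip(\sfC_{y_z})=z\}\,
\big(F_s(\omega_t-z)-m_a(s)\big)+O(s^{-c}).
\]
Condition each term on the edges outside $\La_{s^3}(z)$ and on the event in the
indicator. When $g_z\neq0$, the set $U_z$ lies where $T_t$ is a translate of
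$\bbL$, so Proposition~\ref{prop:tip}(ii) applies. It bounds the conditional
mean of the last factor by $Cs^{-c}$. The expected number of non-zero terms is
bounded, so \eqref{eq:drift} holds with $m_a(s)$.

\medskip\noindent\textbf{Step 4: the vector $m$.}
Take $G=1$ and $\psi=\chi$, and use two values of $s$ with the same $r$. By
\eqref{eq:mass}, $|m_a(s)-m_a(s')|\le Cs^{-c}$ for $s\le s'\le2s$. So $m_a(s)$
converges at a polynomial rate to some $m_a$, and \eqref{eq:drift} holds with
$m_a$.

As $k\to\infty$, the pair $(\omega_0,\omega_1)$ has a local limit, by mixing and
the locality of steps. The half-turn $y\mapsto e_1+e_3-y$ preserves parity and
exchanges the surfaces \eqref{eq:surface} for $t=0$ and $t=1$. It turns a step
into the same flips performed backwards. As flips are symmetric in time, the
limit is invariant under this half-turn combined with the exchange of $\omega_0$
and $\omega_1$. This symmetry turns $\Delta_1,\Delta_2$ into
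$-\Delta_3,-\Delta_4$. With $G=1$, $\psi=\chi$ and $p=0$, it changes the weights
by $O(1/r)$. Letting $r\to\infty$ gives $m_3=-m_1$ and $m_4=-m_2$. Hence
$m_a=\langle m,n_a\rangle$ for a single vector $m$.
\end{proof}

\subsection{Existence of Null Vectors}

\begin{prop}\label{prop:exist}
The non-zero vector $w\in\bbR^3$ defined by $Pw=m$ and $w_3-w_2=2$ is null.
\end{prop}

\begin{proof}
We use Lindeberg's device of telescoping a smooth statistic. Let
$r=k^{1-\eta}$, with $\eta>0$ small, and put
\[
\Psi_t=\bbE\sum_{\sfC\text{ cluster of }\omega_t}G(\sfC)\,
\chi\big(X(\sfC-tm)/r\big).
\]
In one step, $G(\sfC)$ is unchanged and the $a$-th argument of $\chi$ changes by
$(\Delta_a(\sfC)-\langle m,n_a\rangle)/r$. Taylor's formula and
Lemma~\ref{lem:drift} give $|\Psi_{t+1}-\Psi_t|\le Cr^{-1-c}$. For $\eta$ small
enough, it follows that
\begin{equation}\label{eq:tele}
|\Psi_k-\Psi_0|\le Ck^{-c}.
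\end{equation}

Let $W_t=\sum_\sfC\chi(X(\sfC-tm)/r)$. It depends on the edges of $\omega_t$ in
$\La_{Cr}(tm)$ and has bounded second moment. Except with probability
$Ck^{-c}$, the configuration $\omega_0$ has an open circuit in $\La_k$
surrounding $\La_{\sqrt{rk}}$. On this event $G$ is constant on
$\La_{\sqrt{rk}}$, and its value is decided by the edges outside that box. The
Cauchy--Schwarz inequality and mixing yield the first of the estimates
\[
\Psi_0=\bbE[W_0]\,\mu_x(\mathcal A)+O(k^{-c}),\qquad
\Psi_k=\bbE[W_k]\,\mu_{x'}(\mathcal A)+O(k^{-c}).
\]
The second is proved in the same way, for a vertex $x'=x+kw+O(1)$ of $T_k$. Such
a vertex exists by \eqref{eq:surface}.

The case $G=1$ of \eqref{eq:tele} reads $\bbE[W_k]=\bbE[W_0]+O(k^{-c})$, and
$\bbE[W_0]\ge c$ by \eqref{eq:mass}. As $\mathcal A$ is arbitrary,
$\|\mu_x-\mu_{x'}\|\le Ck^{-c}$. Lemma~\ref{lem:short} absorbs the rounding of
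$k$ and $x'$. For negative $k$, exchange $x$ and $x'$ and enlarge $K$.
\end{proof}

\subsection{Identification of Null Vectors}\label{sec:ident}

There cannot be too many null vectors, since $H$ detects which punctures are
close together.

\begin{lemma}\label{lem:test}
Let $v\in\bbR^d\setminus\{0\}$ be a sum of null vectors. Then neither of the
following can hold:
\begin{enumerate}
\item[(i)] $d=3$ and $v$ is flat;
\item[(ii)] $v$ has no zero coordinate and is a value of the slope of a
bi-periodic tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we may relabel so that $v\ge0$. Let $b=(1,1,1)$ in case (i) and
$b=v$ in case (ii). For small $\eps>0$ and $t\in[0,1]$, place three punctures
within bounded distance of
\[
0,\qquad N(tv+\eps b),\qquad N(v+2\eps b).
\]
Their successive differences have all coordinates at least $c\eps N$. So every
box within distance $c\eps N/2$ of the middle puncture is free. We can therefore
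take this puncture from $t=0$ to $t=1$ by a number of moves along null vectors
that does not depend on $N$, correcting roundings by Lemma~\ref{lem:short}. The
probability that some loop surrounds the first two punctures but not the third
thus changes by $o(1)$ as $N\to\infty$.

For $t=0$ and for $t=1$, the punctures can be taken on a row lattice in case
(i), and on the bi-periodic tiling in case (ii). By the circuit estimate, the
probability is at least $1-C\eps^c$ for $t=0$ and at most $C\eps^c$ for $t=1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
By Proposition~\ref{prop:exist} and Lemma~\ref{lem:test}(i), the null vectors on
three given directions form a line, spanned by a vector with signs $(+,-,+)$.

We claim that the null vectors on the triples among four directions span a
plane. Otherwise their span is the kernel of a linear form $f$ on $\bbR^4$,
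possibly zero. If $f_1=f_2=0$ or $f_3=f_4=0$, the signs above force $f=0$. In
all cases, therefore, the kernel contains a vector
$(\alpha,\kappa\alpha,\beta,\kappa\beta)$ with $\alpha\beta\ne0$ and
$\kappa\in\{1,2,3\}$. This is a value of the slope of the tiling whose columns
repeat the word $12^\kappa$ and whose rows repeat $34^\kappa$. That contradicts
Lemma~\ref{lem:test}(ii), and the claim follows.

Let $\lambda$ be an odd function from the unit circle to $\bbC$. Say that it
\emph{respects} a triple of directions if $\sum_jw_j\lambda(u_j)=0$ for the null
vectors $w$ of that triple. By the claim, if $\lambda$ respects two triples
among four directions, it respects all four. Set $\lambda(1)=1$ and
$\lambda(\ii)=\ii$, and define the other values by requiring that $\lambda$
respect every triple $\{1,\ii,u\}$. It then respects every triple $\{1,u,u'\}$,
and hence every triple.

Two odd functions that respect all triples and agree at $1$ and $\ii$ are equal.
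As null vectors are preserved by rotations and reflections, we deduce in turn
that
\[
\lambda(\ii u)=\ii\lambda(u),\qquad
\lambda(u'u)=\lambda(u')\lambda(u),\qquad
\lambda(\bar u)=\overline{\lambda(u)}.
\]
So $\lambda$ is a homomorphism from the unit circle to itself. By the signs
$(+,-,+)$, it maps the open arc from $1$ to $\ii$ into itself. Thus
$\theta\mapsto\arg\lambda(e^{\ii\theta})$ is additive and increasing on
$[0,\pi/2]$, and fixes $\pi/2$. Hence $\lambda(u)=u$. The line of null vectors
of any triple is therefore the kernel of $P$.
\end{proof}

\section{Universality On Bi-Periodic Graphs}\label{sec:univ}

Write $\bbG(u,u')$ for the tiling by translates of the rhombus with sides
$u,u'$. We prove Theorem~\ref{thm:main} through the following statement at unit
mesh.

\begin{thm}\label{thm:scale}
Let $\bbG$ be bi-periodic, with a primal vertex at $0$. There are two of its
directions $u,u'$ and $c>0$ such that, for all large $N$, the measures
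$\phi_\bbG$ and $\phi_{\bbG(u,u')}$ can be coupled as follows. With probability
at least $1-N^{-c}$, each loop of either configuration contained in $\La_{N/2}$
is within $N^{1-c}$ of a loop of the other. If $d=3$ and no coordinate of the
slope vanishes identically, one may take $(u,u')=(u_1,u_3)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:scale}]
Write $\bbG\approx\bbG'$ if
$\dCN(\phi_{\delta\bbG},\phi_{\delta\bbG'})\le\delta^{c}$ for some $c>0$ and all
small $\delta$. This is an equivalence relation, and it is unaffected by
translating a graph. Theorem~\ref{thm:scale} with
$N=\lceil\delta^{-1-c/2}\rceil$ gives $\bbG\approx\bbG(u,u')$.

Given three directions, tile the plane by translates of a hexagon made of three
rhombi. The periods lift to $(1,1,0)$ and $(0,1,1)$, so this tiling is
equivalent to $\bbG(u_1,u_3)$. By relabelling, it is also equivalent to
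$\bbG(u_1,u_2)$ and $\bbG(u_2,u_3)$. We may thus change $u$ and $u'$ one at a
time, and obtain $\bbG\approx\bbG(e^{\ii\pi/4},e^{3\ii\pi/4})=\sqrt2\bbZ^2$.

It remains to treat $\delta\in[\delta_0,1]$, for a fixed $\delta_0>0$. By finite
energy, with probability bounded below, two independent configurations both
restrict to spanning trees of large fixed pieces of their graphs. Neither then
has a loop in $B(0,2)$. So the distance between the laws is bounded away from
$1$ on this range, and it suffices to decrease $c$.
\end{proof}

\subsection{Removing One Direction at a Time}

Let $L$ be a slope with at least three non-zero coordinate forms, and let
$i<j<l$ index the first three. Write $u_j=\alpha u_i+\beta u_l$, where
$\alpha,\beta>0$, and set
\[
w=\alpha e_i-e_j+\beta e_l\in\ker P,\qquad L^tz=Lz+t\,(L_jz)\,w\quad(0\le t\le1).
\]
Thus $L^t_j=(1-t)L_j$. Consider a value $y$ of $L$ with $y_j>0$ and
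$y_i,y_l\neq0$. A negative entry at $i$ or $l$ is next to the sign change of
$y$, and may be altered freely without losing flatness. This gives the following
rule.
\begin{quote}
$(*)$ Suppose that $y'$ has the same signs as $y$ outside $\{i,j,l\}$, that
$y'_j\ge0$, and that each of $y'_i,y'_l$ is positive whenever the corresponding
entry of $y$ is. Then $y'$ is flat.
\end{quote}
In particular $L^1z$ is flat for generic $z$, hence for all $z$. So $L^1$ is a
slope with fewer non-zero coordinates. Starting from the slope of $\bbG$, at
most $d-2$ such operations lead to the slope of some $\bbG(u,u')$. In the
special case of Theorem~\ref{thm:scale}, this is $\bbG(u_1,u_3)$.

Fix a small $\eps>0$, and put $R=N^{1-\eps}$ and $g=N^{1-4\eps}$. Choose a set
$S$ of periods of $\bbG$, one within $R/10$ of each point of
$R\bbZ^2\cap\La_N$, such that
\begin{equation}\label{eq:generic}
|f(z)|\ge g\quad\text{and}\quad|f(z-z')|\ge g\qquad\text{for distinct }z,z'\in S,
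\end{equation}
for every non-zero coordinate form $f$ of these finitely many slopes. The points
can be chosen greedily. Each has at least $cR^2$ candidates, of which
$O(|S|gR)=o(R^2)$ are forbidden, as $|S|\le CN^{2\eps}$.

Let $\mu(L)$ be the law of $H$ for the punctures $\lfloor Lz\rfloor$, $z\in S$,
rounded coordinatewise. They are compatible by \eqref{eq:generic}. Each projects
to $z+O(1)$ and will stay within $o(R)$ of $z$, so all identifications of
homotopy classes below are consistent.

\begin{prop}\label{prop:remove}
If $\eps$ is small enough, each of these operations satisfies
$\|\mu(L)-\mu(L^1)\|\le CN^{-c}$.
\end{prop}

\begin{proof}
Let $\tau=N^{-\eta}$ and $J=\lceil N^{2\eta}\rceil$, where $\eta>4\eps$. First
move the punctures along $\lfloor L^tz\rfloor$ from $t=0$ to $t=1-\tau$, in $J$
equal increments, one puncture at a time. Up to rounding, each move is by $kw$
with $g/(2J)\le|k|\le CN/J$. The cube it requires has radius $O(N/J)=o(\tau g)$,
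while the $j$-th coordinates of distinct punctures differ by at least
$\tau g/2$. By \eqref{eq:generic} and $(*)$, applied to $y=\pm L(z-z')$, this
cube is free. Theorem~\ref{thm:slide} bounds the total cost by
$C|S|J(g/J)^{-c}$.

Next move each puncture to $\lfloor L^1z\rfloor$, in increasing order of
$|L_jz|$. Each move has length $O(\tau N)$. Use the smallest box containing its
two ends, enlarged by $\lfloor g/4\rfloor$ in the coordinates $i$ and $l$ only.
The order of the moves ensures that no difference of $j$-th coordinates is
reversed in sign. So $(*)$ again shows that the box is free, and
Lemma~\ref{lem:short} bounds the total cost by $C|S|(\tau N/g)^c$.

Choosing $\eta$ small, and then $\eps$ much smaller, makes both costs negative
powers of $N$.
\end{proof}

\subsection{From Homotopy Classes to Loops}

The last ingredient is a version for punctures of \cite[Prop.~3.9]{Rot}. We
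prove it at the end of the section. Put $D=N^{1-\eps/2}$.

\begin{lemma}\label{lem:loops}
Consider two tilings, each agreeing on $\La_{2N}$ with a fixed bi-periodic graph
and punctured at points $z+O(1)$, $z\in S$. In any coupling of their measures,
the following holds except with probability $N^Ce^{-cD/R}$. If $H$ is the same
for both configurations, then each loop of either one contained in $\La_{N/2}$
is within $CD$ of a loop of the other.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Apply Lemma~\ref{lem:marked} to the vertices of a large piece of $\bbG$, and
then of $\bbG(u,u')$. This gives two tilings of $Z$ that agree with these graphs
on $\La_{N^2}$. They contain the punctures of the first and of the last slope,
respectively. By Proposition~\ref{prop:remove}, their measures can be coupled so
that $H$ agrees with probability at least $1-CN^{-c}$. Now apply
Lemma~\ref{lem:loops}. By mixing, the two measures are within $CN^{-c}$ of
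$\phi_\bbG$ and $\phi_{\bbG(u,u')}$ in total variation on $\La_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
\textbf{Step 1: long paths are attached to circuits.}
We claim that, outside an event of the stated probability, every
$y\in\La_{3N/4}$ connected to $\partial\La_D(y)$ is connected in $\La_{2D}(y)$
to an open circuit of $\La_{2D}(y)$ that surrounds a puncture. The same then
holds for the dual.

The path from $y$ crosses, in the short direction, the rectangle
$y+[0,D]\times[-D,D]$ or one of its three rotations about $y$. Consider the
first. Order its crossing clusters from bottom to top, fix a rank, and condition
on the lowest crossing $\gamma$ of the cluster of that rank. This reveals no
edge above $\gamma$. Since $\gamma$ is open, the configuration above it in
$V=y+[0,D]\times[-2D,2D]$ dominates the restriction of a sample $\tilde\omega$
of the free measure on $V$.

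Take $cD/R$ vertical strips of width $10R$, at distance $100R$ from each other
and from the sides of $V$. In each, let $p$ be a highest point of $\gamma$. Ask
that $\tilde\omega$ contain a circuit around a puncture in the square of side
$10R$ of the strip just above $p$, joined in $\La_{30R}(p)$ to a circuit of
$\La_{30R}(p)$ surrounding $\La_{20R}(p)$. By RSW, this has probability at least
$c$ given the outcomes for the other strips. The second circuit meets $\gamma$,
so the first is then joined to $\gamma$ by edges above $\gamma$. All strips fail
with probability at most $e^{-cD/R}$. A union bound over $y$, the rectangle and
the rank proves the claim.

\medskip\noindent\textbf{Step 2: loops do not backtrack far.}
Join neighbouring punctures by segments, forming a grid whose bounded cells have
diameter $O(R)$. The \emph{word} of a curve lists the oriented segments it
crosses. It is \emph{trivial} if cancelling adjacent inverse letters empties it.
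We claim that an arc of a loop that starts in $\La_{2N/3}$ and has a trivial
word stays within $10D$ of its starting point.

Close the arc by a path in its initial cell. The resulting curve has zero net
crossing of every segment, so it has the same winding number around all
punctures. If the claim fails, the arc crosses a side $yy^*$ of a rhombus at
distance $5D+O(1)$ from its start. It does so exactly once, so the winding
numbers around $y$ and $y^*$ differ by one. The arc is bordered by a primal and
a dual path, so Step 1 applies to both $y$ and $y^*$. The closed curve avoids
the paths and circuits given there, and lies outside the circuits. Hence two
punctures have different winding numbers, a contradiction.

\medskip\noindent\textbf{Step 3: matching the loops.}
The homotopy class of a loop determines its cyclically reduced word. The loop
consists of the crossings that survive reduction, separated by arcs with trivial
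words. Suppose that the reduced word is non-empty and visits only cells in
$\La_{2N/3}$. By Step 2, the loop is then within $CD$ of the oriented polygon
through the centres of these cells. So if a loop in $\La_{N/2}$ surrounds at
least two punctures, it is within $CD$ of a loop of the same class in the other
configuration.

Any other loop in $\La_{N/2}$ is contractible or homotopic to a small circle
around one puncture. By Step 2, its diameter is at most $CD$. By finite energy,
except with probability $N^Ce^{-cR^2}$, each cell contains an isolated vertex of
the other configuration. The loop around a nearby isolated vertex is the
required match.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bax} R.~J. Baxter. Solvable eight-vertex model on an arbitrary planar
lattice. \emph{Philos. Trans. Roy. Soc. London A} 289 (1978), 315--346.
\bibitem{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}.
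Springer, 2005.
\bibitem{BMS} A.~Bobenko, C.~Mercat and Yu.~Suris. Linear and nonlinear theories
of discrete analytic functions. Integrable structure and isomonodromic Green's
function. \emph{J. Reine Angew. Math.} 583 (2005), 117--161.
\bibitem{Rot} H.~Duminil-Copin, K.~K. Kozlowski, D.~Krachun, I.~Manolescu and
M.~Oulamara. Rotational invariance in critical planar lattice models.
arXiv:2012.11672, revised version.
\bibitem{DLM} H.~Duminil-Copin, J.-H. Li and I.~Manolescu. Universality for the
random-cluster model on isoradial graphs. \emph{Electron. J. Probab.} 23 (2018),
no.~96.
\bibitem{DM} H.~Duminil-Copin and I.~Manolescu. Planar random-cluster model:
scaling relations. \emph{Forum Math. Pi} 10 (2022), e23.
\bibitem{Eln} S.~Elnitsky. Rhombic tilings of polygons and classes of reduced
words in Coxeter groups. \emph{J. Combin. Theory Ser. A} 77 (1997), 193--221.
\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster and interface
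measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26 (2013),
939--1024.
\bibitem{GM} G.~Grimmett and I.~Manolescu. Bond percolation on isoradial graphs:
criticality and universality. \emph{Probab. Theory Related Fields} 159 (2014),
273--327.
\bibitem{HM} U.~T. Hansen and I.~Manolescu. Universality of large-scale geometry
for critical random-cluster models. arXiv:2611.00425.
\bibitem{HS} A.~Henriques and D.~Speyer. The multidimensional cube recurrence.
\emph{Adv. Math.} 223 (2010), 1107--1136.
\bibitem{Ken} R.~Kenyon. The Laplacian and Dirac operators on critical planar
graphs. \emph{Invent. Math.} 150 (2002), 409--439.
\bibitem{Kes} H.~Kesten. The incipient infinite cluster in two-dimensional
percolation. \emph{Probab. Theory Related Fields} 73 (1986), 369--394.
\bibitem{LZ} B.~Leclerc and A.~Zelevinsky. Quasicommuting families of quantum
Pl\"ucker coordinates. \emph{Amer. Math. Soc. Transl. Ser. 2} 181 (1998),
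85--108.
\bibitem{Man} I.~Manolescu. Exploring the phase transition of planar
FK-percolation. arXiv:2502.08394.
\bibitem{MM} I.~Manolescu and M.~Mohanarangan. The Wulff crystal of self-dual
FK-percolation becomes round when approaching criticality. arXiv:2603.16318.
\end{thebibliography}
\end{document}
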